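# The sharp threshold for support recovery by backward elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $y=X\beta+\sigma w$, where the $n\times p$ matrix $X$ and the noise $w$ have independent standard normal entries, $\beta$ has $k$ nonzero coordinates, and $n/p$ stays above a constant greater than one. Backward elimination starts from the full least squares fit and repeatedly deletes the least significant variable and refits. In this paper, we prove that it recovers the support of $\beta$ at the sharp signal level

$$
\sigma\max\Big\{\frac{\sqrt{2\log k}+\sqrt{2\log p}}{\sqrt{n-k}},\ \sqrt{\frac{2\log k}{n-p}}\Big\}.
$$

The same threshold holds for iterative magnitude pruning. The first term is the limit for all procedures. Backward elimination therefore attains the optimal constant whenever $n\ge 4p/3$, and the ratio $4/3$ cannot be lowered. We also obtain the optimal order $\sigma\sqrt{(\log p)/n}$ for a class of correlated Gaussian designs, without an irrepresentability condition.

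## 1. Introduction

Suppose that we observe an $n\times p$ matrix $X=(x_1,\dots,x_p)$, $n>p$, and the response

$$
y=X\beta+\sigma w. \tag{1.1}
$$

The rows of $X$ are i.i.d. $N(0,\Sigma)$, the vector $w\sim N(0,I_n)$ is independent of $X$, and $\sigma>0$. We wish to find the support $S^*$ of $\beta$, whose size is denoted by $k$.

For $S\subset[p]=\{1,\dots,p\}$, let $\hat\beta(S)$ be the least squares estimate based on the columns in $S$, extended by zero. Let $\mathrm{RSS}(S)$ be its residual sum of squares, and let $d_j(S)$ be the distance from $x_j$ to the span of the other columns in $S$. Then

$$
\mathrm{RSS}(S\setminus\{j\})-\mathrm{RSS}(S)=\hat\beta_j(S)^2d_j(S)^2. \tag{1.2}
$$

Backward elimination produces a path of models $[p]=S_p\supset S_{p-1}\supset\dots\supset S_0=\emptyset$ with $|S_m|=m$. At each step it deletes the variable with the smallest score, which is one of

$$
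\text{(T)}\quad |\hat\beta_j(S_m)|\,d_j(S_m),\qquad\qquad \text{(M)}\quad |\hat\beta_j(S_m)|.
$$

Ties have probability zero. Rule (T) deletes the variable with the smallest absolute $t$-statistic. It is the classical procedure of regression analysis [see Miller (2002)] and the linear case of the pruning method of Hassibi and Stork (1993). Rule (M) is the least squares form of recursive feature elimination [Guyon et al. (2002)] and of iterative magnitude pruning [Frankle and Carbin (2019)].

Before stating our results, we review what is known. When $p$ is fixed, backward elimination is consistent [An and Gu (1985)]. When $p$ grows, the weakest signal that permits exact recovery has order $\sigma\sqrt{(\log p)/n}$ [see Wainwright (2009)]. In the normal means model the sharp constant involves $\sqrt{2\log k}+\sqrt{2\log p}$ [Genovese et al. (2012), Butucea et al. (2018)]. Ndaoud and Tsybakov (2020) attain the optimal order in regression with a two-stage procedure. Forward and forward–backward selection have been analyzed by Zhang (2011) and Ke and Wang (2022), among others.

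Much less is known about backward elimination itself. Couvreur and Bresler (2000) showed that it succeeds when the noise is small enough. Ament and Gomes (2021) made this quantitative: under either rule, $S_k=S^*$ provided that

$$
\tfrac12\,s_{\min}(X)\min_{j\in S^*}|\beta_j|>\sigma\|w\|,
$$

where $s_{\min}$ is the least singular value. If $p$ is proportional to $n$, this requires coefficients of order $\sigma$, which exceeds the optimal order by a factor $\sqrt{n/\log p}$.

Elesedy, Kanade and Teh (2020) state a sufficient condition of order $\sigma\sqrt{(\log p)/n}$ for rule (M) with a fixed design. Their argument applies a tail bound for a fixed submodel to the submodel selected by the algorithm, and it does not treat the dependence of that submodel on the noise. We do not use their result. This dependence is the main difficulty, since bounds valid simultaneously for all submodels can lose a factor $\sqrt p$ [Berk et al. (2013)].

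In this paper, we determine the exact threshold for both rules. Our approach is as follows. As long as a variable remains in the model, it affects the other coefficients only through the projection that removes its column [Frisch and Waugh (1933), Lovell (1963)]. The projected data are independent of the components along that column. Hence, until the variable is deleted, its coefficient coincides with a conditionally Gaussian process indexed by the step number. The variance of this process is governed by the prediction error of the other coefficients, which we control by an exact moment inequality.

Comparing an algorithm with an auxiliary run that is independent of part of the data is a known device. Tropp and Gilbert (2007) use it for orthogonal matching pursuit, and El Karoui et al. (2013) use a leave-one-predictor-out version for robust regression.

## 2. Main results

Fix $c\in(0,1)$. All limits are taken as $p\to\infty$, and $n,k,\beta,\sigma$ may depend on $p$. For the first theorem we assume

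$$
n\ge(1+c)p,\qquad 1\le k\le(1-c)p, \tag{2.1}
$$

and we define

$$
b_1=\sigma\,\frac{\sqrt{2\log k}+\sqrt{2\log p}}{\sqrt{n-k}},\qquad b_2=\sigma\sqrt{\frac{2\log k}{n-p}},\qquad b_*=\max(b_1,b_2).
$$

The set $S^*$ lies on the path if and only if $S_k=S^*$.

**Theorem 1.** *Assume that $\Sigma=I$ and that (2.1) holds, and fix $\varepsilon\in(0,1)$. Under either rule:*

*(a) If $\min_{j\in S^*}|\beta_j|\ge(1+\varepsilon)b_*$, then $\mathrm P(S_k=S^*)\to1$.*

*(b) If $\max_{j\in S^*}|\beta_j|\le(1-\varepsilon)b_*$, then $\mathrm P(S_k=S^*)\to0$.*

*In case (a), knowledge of $k$ and $\sigma$ is unnecessary. Fix $\gamma\in(0,\varepsilon)$ and put $\hat\sigma^2=\mathrm{RSS}([p])/(n-p)$. Stop rule (T) at the first model in which every score exceeds $(1+\gamma)\hat\sigma\sqrt{2\log p}$. This model equals $S^*$ with probability tending to one.*

**Remark 1.** The two terms come from opposite ends of the path. Below $b_1$, a true variable loses to a strong null variable near the end. Below $b_2$, some true coefficient is close to zero at an early step, when the fit still has nearly the variance of the full model. If $n/p\to\delta\in(1,\infty)$ and $k\sim p^{\vartheta}$ with $0<\vartheta<1$, then

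$$
b_*\sim\sigma\sqrt{\frac{2\log p}{n}}\ \max\Big\{1+\sqrt\vartheta,\ \sqrt{\frac{\vartheta\delta}{\delta-1}}\Big\}.
$$

Let $\mathcal B(k,b)$ be the set of vectors with exactly $k$ nonzero coordinates, all of absolute value at least $b$.

**Corollary 1.** *Assume that $\Sigma=I$ and that (2.1) holds. If $0<b\le(1-\varepsilon)b_1$ for a fixed $\varepsilon>0$, then every selector $\hat S$ satisfies*

$$
\inf_{\beta\in\mathcal B(k,b)}\mathrm P_\beta(\hat S=S^*)\to0. \tag{2.2}
$$

*Consequently, if $n\ge4p/3$, backward elimination attains the minimax threshold, including its constant, at every sparsity allowed by (2.1). If $n/p\to\delta\in(1,4/3)$, then $b_*/b_1$ has a limit greater than one for $k\sim p^\vartheta$ with $\vartheta<1$ close enough to one.*

**Remark 2.** Refitting matters. By (3.3) below with $A=[p]$, the errors of the full least squares fit are independent normal variables up to a common scale. Keeping its $k$ largest coefficients therefore has the threshold $b_1\sqrt{(n-k)/(n-p)}$ for signals of equal magnitude. When $n/p$ is bounded, this exceeds $b_*$ by a factor bounded away from one.

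We next allow correlated predictors. Let $\|\cdot\|_{\infty\to\infty}$ denote the largest absolute row sum of a matrix, and put

$$
L=\max_{\emptyset\ne S\subset[p]}\|(\Sigma_{SS})^{-1}\|_{\infty\to\infty}.
$$

**Theorem 2.** *Assume that $n\ge(1+c)p$, $p\ge2$, and that the eigenvalues of $\Sigma$ lie in $[K^{-1},K]$. There are constants $C,C'$, depending only on $c$ and $K$, such that, under either rule, the following statements hold with probability at least $1-Cp^{-2}$. For every $m$ with $S_m\supset S^*$,*

$$
\|\hat\beta(S_m)-\beta\|_\infty\le CL\sigma\sqrt{\frac{\log p}{n}}. \tag{2.3}
$$

*If $\min_{j\in S^*}|\beta_j|\ge C'L\sigma\sqrt{(\log p)/n}$, then $S_k=S^*$.*

**Remark 3.** The constant $L$ is bounded when $\Sigma$ has bounded bandwidth, because the inverses of its principal submatrices decay geometrically away from the diagonal [Demko, Moss and Smith (1984)]. It is also bounded for a stationary AR(1) covariance, where these inverses are tridiagonal. The banded class contains block diagonal designs that violate the irrepresentable condition of Zhao and Yu (2006). We do not know whether $L$ can be removed for all well-conditioned $\Sigma$. Non-Gaussian designs and the case $n/p\to1$ are not covered by our results.

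## 3. The proof of Theorem 1

We first obtain a Gaussian representation of the coefficients that remain in the model. We then study the path followed by the null variables, and finally compare the true and null scores. Standard estimates are collected in the Appendix.

By scaling, we take $\sigma=1$. In this section, $C$ denotes constants depending only on $c$. "With high probability" means with probability tending to one.

### 3.1. Keeping variables in the model

Fix $A\subset[p]$, and put $a=|A|$ and $B=[p]\setminus A$. Let $O$ be an $n\times(n-a)$ matrix, chosen measurably from $X_A$, whose columns form an orthonormal basis of the orthogonal complement of the span of $X_A$. We call $(O^\top X_B,O^\top y)$ the *reduced data*. Let $\bar\beta(T)$, $T\subset B$, be their least squares estimates, and let $T_{p-a}\supset\dots\supset T_0$ be their elimination path under the same rule.

**Lemma 1.** *Parts (i) and (ii) hold for any $\Sigma$.*

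*(i) For $j\in T\subset B$, the numbers $\hat\beta_j(A\cup T)$ and $d_j(A\cup T)$ equal the corresponding numbers for the reduced data in the model $T$.*

*(ii) If $A\subset S_{a+m}$, then $S_{a+m}=A\cup T_m$.*

*(iii) Let $\Sigma=I$. The reduced data follow model (1.1) with parameters $(n-a,p-a,\beta_B)$. Put $q(T)=(\beta_B-\bar\beta(T),1)\in\mathbb R^{p-a+1}$. There is a standard Gaussian matrix $G$ such that $G$, $X_A$ and the reduced data are independent and, for all $T\subset B$,*

$$
\hat\beta_A(A\cup T)-\beta_A=(X_A^\top X_A)^{-1/2}G\,q(T). \tag{3.1}
$$

*Proof.* Part (i) follows by minimizing first over the coefficients in $A$.

Part (ii) follows by downward induction on $m$. Suppose that $S_{a+m}=A\cup T_m$ and that the next deleted variable is not in $A$. It then has the least score in $T_m$, so by (i) it is also the variable deleted from $T_m$.

For (iii), put $Z=(X_B,w)$ and $G=(X_A^\top X_A)^{-1/2}X_A^\top Z$. Given $X_A$, the matrices $G$ and $O^\top Z$ are independent and standard Gaussian. The normal equations for the variables in $A$ read

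$$
X_A^\top X_A\big(\hat\beta_A(A\cup T)-\beta_A\big)=X_A^\top Zq(T),
$$

which is (3.1). ∎

We use (3.1) in two forms. The $i$th diagonal entry of $(X_A^\top X_A)^{-1}$ is $d_i(A)^{-2}$. Thus, for each $i\in A$ and simultaneously for all $T$,

$$
\hat\beta_i(A\cup T)-\beta_i=\frac{\langle g_i,q(T)\rangle}{d_i(A)}, \tag{3.2}
$$

where $g_i$ is standard Gaussian and independent of $X_A$ and the reduced data. If $A=\{i\}$, then $g_i=Z^\top x_i/\|x_i\|$.

Next, let $T$ be any function of the reduced data. Conditionally on these data,

$$
\hat\beta_A(A\cup T)-\beta_A\ \overset{d}{=}\ \|q(T)\|\,\frac{g}{\chi_{n-a+1}}, \tag{3.3}
$$

where $g\sim N(0,I_a)$ and the chi variable are independent. Indeed, both sides are rotation invariant. Their norms have the same law because $g^\top g/g^\top(X_A^\top X_A)^{-1}g$ is $\chi^2_{n-a+1}$ and independent of $g$ [Muirhead (1982), Theorem 3.2.12].

### 3.2. The path of the null variables

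From now on, let $A=S^*$ and

$$
N=n-k,\qquad D=p-k,\qquad \nu=N-D=n-p.
$$

By (2.1), we have $D\ge cp$, $N\ge(1+c)D$ and $\nu\le N\le n\le C\nu$.

The reduced data form a pure noise problem. They consist of an $N\times D$ standard Gaussian matrix $V=(v_1,\dots,v_D)$ and an independent response $z\sim N(0,I_N)$. Let $\Pi_T$ be the projection onto the span of $V_T$. For the path $T_D\supset\dots\supset T_0$, put

$$
u_m=\bar\beta(T_m),\qquad q_m=(-u_m,1),\qquad Q_m=\|q_m\|^2=1+\|u_m\|^2.
$$

Thus $Q_m$ is the prediction error of the fit of size $m$. The next lemma shows that selection never raises its moments above those of the full fit.

**Lemma 2.** *In a pure noise problem of any size $N>D\ge0$, under either rule,*

$$
\mathrm EQ_m^r\le\mathrm EQ_D^r\qquad\text{for all }0\le m\le D\text{ and all integers }r\ge0.
$$

*Proof.* We use induction on $D+r$. The cases $D=0$, $r=0$ and $m=0$ are immediate.

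Otherwise, fix an index $l$ and apply Lemma 1 to $(V,z)$ with the set $\{l\}$. This gives a pure noise problem of size $(N-1,D-1)$, whose quantities we mark by the superscript $(l)$. Define

$$
\zeta_l=\frac{\langle g_l,q^{(l)}_{m-1}\rangle}{\|q^{(l)}_{m-1}\|\,\|v_l\|}.
$$

This variable is independent of the smaller problem, and it is distributed as a standard normal variable divided by an independent $\chi_N$. On the event $\{l\in T_m\}$, Lemma 1(ii) and (3.2) give

$$
u_{m,l}^2=Q^{(l)}_{m-1}\zeta_l^2,\qquad Q_m=Q^{(l)}_{m-1}(1+\zeta_l^2).
$$

We have $Q_m^r=Q_m^{r-1}+\sum_l u_{m,l}^2Q_m^{r-1}\mathbf 1\{l\in T_m\}$. Substituting the last display and then dropping the indicators, we obtain

$$
\mathrm EQ_m^r\le\mathrm EQ_m^{r-1}+\sum_{l=1}^D\mathrm E\big[\zeta_l^2(1+\zeta_l^2)^{r-1}\big]\ \mathrm E\big(Q^{(l)}_{m-1}\big)^r. \tag{3.4}
$$

For $m=D$, every indicator equals one, so (3.4) is an equality. By the induction hypothesis, its right-hand side is largest when $m=D$. ∎

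By (3.3) applied to the full model, $Q_D$ has the law of $1+\chi_D^2/\chi^2_{\nu+1}$ with independent chi-squared variables. Hence $\nu Q_D/N\to1$ in probability. Moreover, $1/Q_D$ has a beta distribution, so for $2r<\nu$,

$$
\mathrm EQ_D^r=\prod_{i=1}^r\frac{N+1-2i}{\nu+1-2i}\le\Big(\frac N{\nu-2r}\Big)^r.
$$

Fix $\eta\in(0,1/10)$, to be chosen small in terms of $\varepsilon$, $\gamma$ and $c$. Take $r=\lceil\log^2p\rceil$. Markov's inequality and a union bound over $m$ show that, with high probability,

$$
\max_mQ_m\le(1+\eta)\,N/\nu. \tag{3.5}
$$

By Lemma 4 in the Appendix, there are constants $C_0=C_0(c)\ge2$ and $\rho=\rho(\eta)\in(0,1)$ for which the following event $\mathcal E$ has high probability.

- **(E1)** The singular values of $X$ and of $V$ lie in $[\sqrt N/C_0,C_0\sqrt N]$, and $D/2\le\|\Pi_{T_D}z\|^2\le2D$.
- **(E2)** For every $T\subset B$ with $|T|\le\rho D$, we have $\|\Pi_Tz\|\le\eta\sqrt N$. The singular values of $V_T$ and all the numbers $d_j(S^*\cup T)$, $j\in S^*\cup T$, lie in $[(1-\eta)\sqrt N,(1+\eta)\sqrt N]$.
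- **(E3)** For every $T\subset B$, we have $\|\Pi_Tz\|^2\le2(1+\eta)^2|T|\log p$.

To treat the two rules together, let $\psi_j(S)$ be $d_j(S)|\hat\beta_j(S)|$ under (T), and $\sqrt N|\hat\beta_j(S)|$ under (M). Every $d_j(S)$ lies between the extreme singular values of $X$. Thus, on $\mathcal E$, for $j\in S^*\cup T$,

$$
\frac{\psi_j(S^*\cup T)}{\sqrt N\,|\hat\beta_j(S^*\cup T)|}\in
\begin{cases}[C_0^{-1},C_0]&\text{for all }T,\\ [1-\eta,1+\eta]&\text{if }|T|\le\rho D.\end{cases} \tag{3.6}
$$

The models are nested and $Vu_m=\Pi_{T_m}z$. Therefore, (E1) implies

$$
\|u_m-u_{m'}\|^2\le|t_m-t_{m'}|,\qquad t_m=\frac{C_0^2}{N}\|\Pi_{T_m}z\|^2\le R^2,\qquad R=\sqrt2\,C_0. \tag{3.7}
$$

In particular, $\|u_m\|\le R$ for all $m$. By (E2), we also have $\|u_m\|\le2\eta$ for $m\le\rho D$.

For $1\le m\le D$, define

$$
\theta_m=\min_{j\in T_m}\psi_j(S^*\cup T_m).
$$

By Lemma 1(i), this is a function of $(V,z)$. It is the score that a true variable must exceed in order to survive the corresponding step.

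**Lemma 3.** *With high probability,*

$$
\max_{m>\rho D}\theta_m\le C\rho^{-1/2},\qquad 1-C\eta\le\frac{\max_{1\le m\le\rho D}\theta_m}{\sqrt{2\log p}}\le1+C\eta.
$$

*Proof.* We work on $\mathcal E$. Some coordinate of $u_m$ in $T_m$ has absolute value at most $\|u_m\|/\sqrt m$. For all $m$, (E1) gives $\sqrt N\|u_m\|\le C_0\sqrt{2D}$. For $m\le\rho D$, (E2) and (E3) give

$$
\sqrt N\|u_m\|\le\frac{1+\eta}{1-\eta}\sqrt{2m\log p}.
$$

Together with (3.6), these inequalities prove both upper bounds.

For the lower bound, we find a null variable whose coefficient is large throughout its time in the model. Keep the index $l$ in the model, as in Lemma 2. By (3.2), whenever $l\in T_m$,

$$
\|v_l\|\,u_{m,l}=\xi_l-\langle g_l',u^{(l)}_{m-1}\rangle,\qquad \xi_l=\frac{\langle v_l,z\rangle}{\|v_l\|}. \tag{3.8}
$$

Here $\xi_l$ and $g_l'$ are standard Gaussian, and $\xi_l$, $g_l'$ and the smaller problem are independent. Put $H_l=\max_m|\langle g_l',u_m^{(l)}\rangle|$.

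Let $\mathcal E_l$ be the event that the design of the smaller problem has least singular value at least $\sqrt N/C_0$, and that the projection of its response onto its column span has squared norm at most $2D$. Projecting out $v_l$ does not decrease the least singular value or increase that squared norm. Hence $\mathcal E\subset\mathcal E_l$.

On $\mathcal E_l$, the path $u^{(l)}$ satisfies (3.7) with the same $R$. Lemma 5, applied conditionally on the smaller problem, gives for large $p$

$$
\mathrm P\big(H_l>\eta\sqrt{\log p},\ \mathcal E_l\big)\le p^{-\eta^2/(4R^2)}.
$$

Put $\eta'=\eta^2/(10R^2)$. By independence and a union bound,

$$
\mathrm P\Big(\mathcal E,\ \exists l:\ |\xi_l|\ge(1-\eta')\sqrt{2\log p},\ H_l>\eta\sqrt{\log p}\Big)\le2p^{\,1-(1-\eta')^2-\eta^2/(4R^2)}\to0.
$$

Given $z$, the variables $\langle v_l,z\rangle/\|z\|$ are i.i.d. standard normal. Also, $\|z\|/\|v_l\|\to1$ in probability uniformly in $l$, and $\log D\sim\log p$. Therefore $\max_l|\xi_l|/\sqrt{2\log p}\to1$ in probability.

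It follows from (3.8) that, with high probability, some $l$ satisfies

$$
\|v_l\|\,|u_{m,l}|\ge(1-2\eta)\sqrt{2\log p}\qquad\text{whenever }l\in T_m.
$$

Let $T_m$ be the model from which this $l$ is deleted, so that $\theta_m$ is its score. Since $\|v_l\|\le(1+\eta)\sqrt N$, the first line of (3.6) gives $\theta_m\ge C^{-1}\sqrt{\log p}$. By the first upper bound, this forces $m\le\rho D$ for large $p$. The second line of (3.6) now gives $\theta_m\ge(1-C\eta)\sqrt{2\log p}$. ∎

### 3.3. Proof of part (a)

Put $x=\sqrt{2\log k}+\eta\sqrt{\log p}$, so that $ke^{-x^2/2}\le p^{-\eta^2/2}$. Condition on $(V,z)$. In view of (3.7), we may apply Lemma 5 to each vector $g_i$ in (3.2). We do so for the two index sets $J=\{m:m\le\rho D\}$ and $J=\{0,\dots,D\}$. With high probability, for both sets and all $i\in S^*$,

$$
\max_{m\in J}|\langle g_i,q_m\rangle|\le R+x\max_{m\in J}\sqrt{Q_m}.
$$

On $\mathcal E$, we have $d_i(S^*)\ge(1-\eta)\sqrt N$, and $Q_m\le1+4\eta^2$ for $m\le\rho D$. Using (3.2) and (3.5), we conclude that, with high probability, for all $i\in S^*$,

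$$
\sqrt N\,|\hat\beta_i(S^*\cup T_m)-\beta_i|\le
\begin{cases}\sqrt{2\log k}+C\eta\sqrt{\log p},& m\le\rho D,\\[2pt] \sqrt N\,b_2+C\eta\sqrt{\log p},&\text{all }m.\end{cases} \tag{3.9}
$$

For $m\le\rho D$, the assumption $|\beta_i|\ge(1+\varepsilon)b_1$, together with (3.6) and (3.9), yields

$$
\psi_i(S^*\cup T_m)\ge(1+\varepsilon-C\eta)\sqrt{2\log p}. \tag{3.10}
$$

For $m>\rho D$, we use $\sqrt N(|\beta_i|-b_2)\ge\varepsilon\sqrt N\,b_*\ge\varepsilon\sqrt{2\log p}$ to obtain

$$
\psi_i(S^*\cup T_m)\ge C_0^{-1}(\varepsilon-C\eta)\sqrt{2\log p}.
$$

If $\eta$ is small, Lemma 3 shows that each bound exceeds the corresponding $\theta_m$ for large $p$. By Lemma 1(i) and downward induction, $S_{k+m}=S^*\cup T_m$ for all $m$. In particular, $S_k=S^*$.

Finally, $\hat\sigma\to1$ in probability. Choose $\eta$ so that $C\eta<\gamma<\varepsilon-C\eta$. By Lemma 3, the algorithm does not stop while a null variable remains. By (3.10) with $m=0$, it stops at $S^*$. ∎

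### 3.4. Proof of part (b)

If $S_k=S^*$, then by Lemma 1(ii) every true variable has score at least $\theta_m$ in $S^*\cup T_m$, for all $m\ge1$. We will choose an index $m^*$, depending only on $(V,z)$, at which this fails with high probability.

For any such index, (3.3) shows that, conditionally on $(V,z)$,

$$
\big(\sqrt N\hat\beta_i(S^*\cup T_{m^*})\big)_{i\in S^*}\overset d=\big(\sqrt N\beta_i+Ug^{(i)}\big)_{i\in S^*},\qquad U=\frac{\sqrt{NQ_{m^*}}}{\chi_{N+1}}. \tag{3.11}
$$

The $g^{(i)}$ are i.i.d. standard normal and independent of $U$. Since $1\le Q_{m^*}\le1+R^2$ on $\mathcal E$, we have $1-\eta\le U\le C$ with high probability.

Passing to subsequences, we may assume that one of the following two cases holds for all $p$, and that $k$ either is bounded or tends to infinity.

**Case 1: $b_*=b_1$.** Let $m^*$ maximize $\theta_m$ over $1\le m\le\rho D$, and put $\Lambda=(1-\varepsilon/2)\sqrt{2\log p}$. By assumption,

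$$
\sqrt N|\beta_i|\le(1-\varepsilon)\sqrt{2\log p}+(1-\varepsilon)\sqrt{2\log k}.
$$

If $k\to\infty$ and $\eta$ is small, the right-hand side is at most $\Lambda+(1-\varepsilon/2)U\sqrt{2\log k}$. Lemma 6 then shows that, with high probability, some coordinate in (3.11) has absolute value less than $\Lambda$. If $k$ is bounded, the same conclusion holds because $\Lambda-\sqrt N|\beta_i|\to\infty$.

By (3.6), the score of this true variable is at most $(1+\eta)\Lambda$. For small $\eta$, this is less than $\theta_{m^*}$ by Lemma 3.

**Case 2: $b_*=b_2$.** Here $\log k\ge(\nu/N)\log p$, so $k\to\infty$. Put $\kappa=\eta/C_0^3$. Let $m^*$ be the largest index with $\theta_{m^*}>\kappa$, and set $m^*=1$ if there is none.

On $\mathcal E$, (1.2) and (3.6) show that the deletion from $T_m$ increases the residual sum of squares by at most $C_0^4\theta_m^2$. The total increase along the path is $\|\Pi_{T_D}z\|^2\ge D/2$, whereas $C_0^4\kappa^2D<D/2$. Hence an index with $\theta_m>\kappa$ exists.

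The increase before $T_{m^*}$ is at most $C_0^4\kappa^2D$, so (3.7) gives $\|u_{m^*}-u_D\|\le\eta$. Since $\nu Q_D/N\to1$ in probability, it follows that, with high probability,

$$
U\ge(1-3\eta)\sqrt{N/\nu}.
$$

For small $\eta$, we therefore have

$$
\sqrt N|\beta_i|\le(1-\varepsilon)\sqrt{N/\nu}\,\sqrt{2\log k}\le(1-\varepsilon/2)U\sqrt{2\log k}.
$$

Apply Lemma 6 with $\Lambda=\kappa/C_0$. With high probability, some coordinate in (3.11) has absolute value less than $\kappa/C_0$. By (3.6), its score is less than $\kappa$, and hence less than $\theta_{m^*}$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Again take $\sigma=1$. Constants now depend on $c$ and $K$. By (A.1), outside an event of probability at most $Cp^{-2}$, the singular values of $X$ lie in $[\sqrt n/C,C\sqrt n]$ and $\|w\|\le C\sqrt n$.

Fix $l\in[p]$, and use the notation of Section 3.1 with $A=\{l\}$. Write

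$$
X_B=x_lh^\top+X',\qquad h=\Sigma_{Bl}/\Sigma_{ll}.
$$

The matrix $X'$ is independent of $x_l$ and has i.i.d. centered Gaussian rows with covariance at most $KI$. The reduced data are $(O^\top X',\,O^\top X'\beta_B+O^\top w)$. Given $x_l$, they are independent of $(x_l^\top X',x_l^\top w)$.

Put $e_m^{(l)}=\bar\beta(T_m)-\beta_B$ and

$$
\zeta_{l,m}=\frac{x_l^\top(w-X'e_m^{(l)})}{\|x_l\|}.
$$

Given $x_l$ and the reduced data, this variable is centered normal with variance at most $1+K\|e_m^{(l)}\|^2$. Thus, with probability at least $1-2p^{-5/2}$,

$$
|\zeta_{l,m}|\le3\sqrt{(1+K\|e_m^{(l)}\|^2)\log p}\qquad\text{for all }l\in[p],\ 0\le m<p. \tag{4.1}
$$

Let $e=\hat\beta(S_m)-\beta$ and $l\in S_m$. Lemma 1 gives $e_B=e^{(l)}_{m-1}$. The normal equation $x_l^\top(w-Xe)=0$ becomes

$$
(\Sigma e)_l=\Sigma_{ll}(e_l+h^\top e_B)=\frac{\Sigma_{ll}}{\|x_l\|}\,\zeta_{l,m-1}. \tag{4.2}
$$

If $S_m\supset S^*$, then $e$ is supported on $S_m$, and $Xe$ is a projection of $w$. Hence $\|e\|\le C$. Equations (4.1) and (4.2) now give

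$$
\|\Sigma_{S_mS_m}e_{S_m}\|_\infty\le C\sqrt{(\log p)/n},
$$

and (2.3) follows from the definition of $L$.

Let $\Delta$ be the right-hand side of (2.3). If $S_m$ strictly contains $S^*$, then null coefficients have absolute value at most $\Delta$, and true coefficients have absolute value at least $\min_{j\in S^*}|\beta_j|-\Delta$. The ratios $d_i(S_m)/d_j(S_m)$ are bounded by a constant. For sufficiently large $C'$, a null variable is therefore deleted under either rule. Induction from $m=p$ completes the proof. ∎

## 5. Proof of Corollary 1

The proof of (2.2) uses the standard device of exchanging one true and one null variable. We add nuisance coefficients to obtain the factor $n-k$.

Take $\sigma=1$ and $s=\lceil k/\log p\rceil$. Fix a set $A$ of size $k-s$, with complement $B$. Consider the prior under which $\beta_A\sim N(0,\tau^2I)$ and, independently, $\beta_B=b\mathbf 1_F$, where $F$ is a uniform $s$-subset of $B$.

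Let $\tau\to\infty$ with $n$ and $p$ fixed. The prior probability of $\mathcal B(k,b)$ tends to one. The data are equivalent to $X$, $O^\top y$ and $(X_A^\top X_A)^{-1}X_A^\top y$. The last vector is $\beta_A$ plus a shift independent of $\beta_A$. Replacing it by an independent $N(0,\tau^2I)$ vector therefore changes the joint law of $F$ and the data by $o(1)$ in total variation.

Consequently, the infimum in (2.2) is at most the Bayes probability of identifying $F$ from $X$ and

$$
\bar y=b\sum_{i\in F}\bar x_i+\bar w,\qquad \bar x_j=O^\top x_j,\quad\bar w=O^\top w.
$$

The vectors $\bar x_j$, $j\in B$, and $\bar w$ are independent standard Gaussian vectors of dimension $N'=n-k+s\sim n-k$.

The Bayes rule minimizes the residual norm over $s$-subsets. It fails if some $i\in F$ and $j\in B\setminus F$ satisfy

$$
\langle\bar w,\bar x_j-\bar x_i\rangle>\frac b2\|\bar x_j-\bar x_i\|^2. \tag{5.1}
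$$

Since $N'\ge cp$, the right-hand side is $(1+o_P(1))bN'$, uniformly in $i$ and $j$. Conditioning on $\bar w$ shows that the maximum of the left-hand side is

$$
\sqrt{N'}\Big(\sqrt{2\log(p-k)}+\sqrt{2\log s}+o_P(\sqrt{\log p})\Big)=(1+o_P(1))\,b_1N'.
$$

Thus (5.1) holds for some pair with high probability, which proves (2.2).

If $n\ge4p/3$, then $n-k\le4(n-p)$. Since $k\le p$, this gives

$$
b_2\le\frac{2\sigma\sqrt{2\log k}}{\sqrt{n-k}}\le b_1.
$$

Hence $b_*=b_1$, and Theorem 1(a) matches (2.2). If $\delta<4/3$, then $\sqrt{\delta/(\delta-1)}>2$, and the last assertion follows from the formula in Remark 1. ∎

## Appendix

For an $r\times s$ standard Gaussian matrix $M$ with $r\ge s$, and $x>0$,

$$
\mathrm P\big(s_{\min}(M)\le\sqrt r-\sqrt s-x\big)\le e^{-x^2/2},\qquad \mathrm P\big(s_{\max}(M)\ge\sqrt r+\sqrt s+x\big)\le e^{-x^2/2}; \tag{A.1}
$$

see Davidson and Szarek (2001), Theorem II.13. The case $s=1$ bounds both tails of $\chi_r$. We also use the bound $\mathrm P(\chi_r\ge\sqrt r+x)\le e^{-x^2/2}$.

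**Lemma 4.** *Under the conditions of Theorem 1, for each fixed $\eta\in(0,1/10)$ there is $\rho>0$ such that (E1)–(E3) hold with high probability. The constant $C_0$ depends only on $c$.*

*Proof.* Statement (E1) follows from (A.1), (2.1) and $\|\Pi_{T_D}z\|^2\sim\chi_D^2$.

For a fixed $T$, we have $d_j(S^*\cup T)\sim\chi_{N-|T|+1}$ and $\|\Pi_Tz\|\sim\chi_{|T|}$. Choose $\rho$ with $\sqrt\rho\le\eta/8$ and $\rho\log(e/\rho)\le\eta^2/16$. Apply the preceding tail bounds with $x=\eta\sqrt N/2$. There are at most $(e/\rho)^{\rho D}$ sets with $|T|\le\rho D$. Thus (E2) fails with probability at most $Cp\,e^{-\eta^2N/16}$, which tends to zero.

For (E3), take $x^2=2(1+\eta)m\log p$ for sets of size $m$. For large $p$, we have $(\sqrt m+x)^2\le2(1+\eta)^2m\log p$. The total failure probability is at most $\sum_{m\ge1}p^{-\eta m}$, which also tends to zero. ∎

**Lemma 5.** *Let $a_0=0,a_1,\dots,a_M$ be vectors with $\|a_m-a_{m'}\|^2\le|t_m-t_{m'}|$, where $0=t_0\le\dots\le t_M\le R^2$. Let $g$ be standard Gaussian. For any vector $a$, any nonempty index set $J$ and any $x>0$,*

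$$
\mathrm P\Big(\max_{m\in J}|\langle g,a+a_m\rangle|>R+x\max_{m\in J}\|a+a_m\|\Big)\le2e^{-x^2/2}.
$$

*Proof.* Let $W$ be a standard Brownian motion. The Sudakov–Fernique inequality gives

$$
\mathrm E\max_{m\in J}\langle g,a+a_m\rangle\le\mathrm E\max_m\langle g,a_m\rangle\le\mathrm E\max_{t\le R^2}W_t\le R.
$$

The maximum on the left is a Lipschitz function of $g$ with constant $\max_{m\in J}\|a+a_m\|$. Gaussian concentration, applied to $g$ and to $-g$, proves the lemma. For both inequalities, see Boucheron, Lugosi and Massart (2013). ∎

**Lemma 6.** *Fix $h>0$, $\alpha\in(0,1)$ and $C\ge1$. Let $Y_1,\dots,Y_k$ be independent normal variables with means $\mu_i$ and common standard deviation $U\in[1/2,C]$. Suppose that $\Lambda\ge h$ and $|\mu_i|\le\Lambda+\alpha U\sqrt{2\log k}$ for all $i$. Then $\mathrm P(\min_i|Y_i|<\Lambda)\to1$ as $k\to\infty$, uniformly in $\mu_i$, $U$ and $\Lambda$.*

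*Proof.* The interval $(-\Lambda,\Lambda)$ contains an interval of length $h$ whose points lie within $\alpha U\sqrt{2\log k}+h$ of $\mu_i$. Hence

$$
\mathrm P(|Y_i|<\Lambda)\ge\frac h{C\sqrt{2\pi}}\exp\Big\{-\frac12\big(\alpha\sqrt{2\log k}+2h\big)^2\Big\}=k^{-\alpha^2+o(1)}.
$$

By independence, the probability that none of these events occurs is at most $\exp(-k^{1-\alpha^2+o(1)})$. ∎
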